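\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Rp{\mathop{\mathrm{Re}}\nolimits}
\def\Ip{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\title{A sharp threshold for horizon data of scalar fields\\ in GR domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This letter solves the Klein-Gordon equation with data on the horizon of a
vacuum domain wall, for every mass $m$ and curvature coupling $\xi$. Contrary to
an earlier suggestion, smooth compactly supported data can always be prescribed
there. The horizon values determine a field of finite energy if and only if
$(2m/\mu)\coth(2m/\mu)\geq 3/2-6\xi$, where $\mu$ measures the density of the
wall. Below this threshold exactly one function on the sphere is left free. Every
datum of finite conformal flux is attained, except at the threshold itself, where
some are not. The scattering operator is found in closed form, together with all
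the fields that never cross the horizons.
\end{abstract}

The setting of this letter is the gravitational field of a thin vacuum domain
wall placed at $x=0$, whose local form is \cite{vilenkin}
\begin{equation}\label{wall}
g=e^{-\mu|x|}(-dt^2+dx^2)+e^{\mu(t-|x|)}(dy^2+dz^2).
\end{equation}
The constant $\mu>0$ is proportional to the surface density. A test scalar field
of mass $m\geq0$ and curvature coupling $\xi\in\mathbb R$ obeys
\begin{equation}\label{kg}
(\Box_g-m^2-\xi R)\phi=0.
\end{equation}
Lengths will be measured in units of $2/\mu$. Then $\mu$ becomes $2$, the mass
becomes $M=2m/\mu$, and the scalar curvature is $R=12\delta(x)$.

The chart \eqref{wall} is incomplete. For $x>0$ the functions
\begin{equation}\label{flat}
T+X=e^{t-x},\quad (Y,Z)=e^{t-x}(y,z),\quad T-X=(y^2+z^2)e^{t-x}-e^{-t-x}
\end{equation}
are Minkowski coordinates, and $r^2=X^2+Y^2+Z^2$ satisfies $r^2-T^2=e^{-2x}$. The
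standard extension consists of two copies of the flat region $r^2-T^2\leq1$,
glued along the wall \cite{ipser,gibbons}. On each side the past and future
horizons are the cones $T=-r$ and $T=r$. The slice $T=0$ is a three-sphere made
of two unit balls. A solution will be said to have finite energy if
$(\phi,\partial_T\phi)\in H^1\times L^2$ on this slice, and $E$ will denote the
square of that norm.

It was proposed in \cite{lanosa} that the horizon cannot be crossed. Tovar and
Santill\'an \cite{tovar} then observed that the separated solutions in the chart
\eqref{wall} diverge or have no limit there. They inferred, without claiming a
complete proof, that scattering data cannot be imposed on the horizon. It will be
shown below that such data can be imposed, and that the only obstructions are
governed by the number
\begin{equation}\label{theta}
\Theta=M\coth M-\frac32+6\xi ,
\end{equation}
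where $M\coth M=1$ for $M=0$. To be precise, call \emph{past datum} of $\phi$ the
pair of functions $F=r\phi|_{T=-r}$, one for each side. Put $V=1/(2r)$ on this
cone, and let $\mathcal F$ be the completion of the smooth data with compact
support in $(0,\infty)\times S^2$ for the norm
\begin{equation}\label{flux}
\|F\|^2=\sum_{\rm sides}\int_{S^2}\int_0^\infty
\Big[(1+V^2)|\partial_VF|^2+|\nabla_\omega F|^2\Big]dV\,d\omega .
\end{equation}
This is the conformal energy flux through the horizon. The main result is the
following. \emph{Solutions of finite energy are determined by their past data if
and only if $\Theta\geq0$. Every $F\in\mathcal F$ is the past datum of such a
solution if and only if $\Theta\neq0$.} By time reflection, the same holds for
the future datum $F^+=r\phi|_{T=r}$.

Several ingredients are known. The radial spectrum of a field near a de Sitter
wall, a continuum with possibly a bound state, is described in
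\cite{langlois,pujolas}, and such bound states are the supercurvature modes of
open inflation \cite{garriga}. The closest rigorous works are those of Bachelot,
who obtained the mode expansion near a de Sitter brane in anti-de Sitter space
\cite{bachelot1} and a scattering theory for the Witten bubble \cite{bachelot2}.
The reduction to fields on three-dimensional de Sitter space used below follows
the same idea. The view of scattering as a characteristic Cauchy problem is that
of \cite{hormander,nicolas}. H\"ormander's existence and uniqueness theorem does
not settle the present problem, because the conformally rescaled equation is
singular where the horizon meets the wall at infinity. The threshold
\eqref{theta} and the description of the data given here do not seem to have been
obtained before.

\medskip

Consider first the Cauchy problem. Put $a=1-6\xi$ and
$T\pm r=\tan\frac{\eta\pm\chi}{2}$, with $\chi$ replaced by $\pi-\chi$ on the
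second side. Then $\Omega^2g$, with $\Omega=\cos\eta+|\cos\chi|$, is the metric
of the Einstein cylinder, and $\Phi=\phi/\Omega$ satisfies
\[
\partial_\eta^2\Phi-\Delta_{S^3}\Phi+
\Big[1+\frac{M^2}{\Omega^2}-\frac{2a}{\cos\eta}\,
\delta\Big(\chi-\frac\pi2\Big)\Big]\Phi=0 .
\]
On compact subintervals of $|\eta|<\pi/2$ the spatial part is a bounded Hermitian
form on $H^1(S^3)$, of class $C^1$ in $\eta$, and coercive after adding a multiple
of the $L^2$ norm. Under these hypotheses, data in $H^1\times L^2$ give a unique
solution in $C(H^1)\cap C^1(L^2)$, which depends continuously on them
\cite[Ch.~3, \S8]{lions}. The slab $|\eta|<\pi/2$ contains the wall and the
horizons. The rest of the space time lies inside the cones, where the solution is
continued by the flat equation.

By the trace theorem, $F$ and $F^+$ exist in $L^2_{\rm loc}$ and depend
continuously on the Cauchy data. Moreover, the flat energy in the ball $r<|T|$ at
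a time $T<0$ equals the flux through the part of the cone between that ball and
the vertex. Therefore $F=0$ if and only if $\phi$ vanishes inside both past
cones. The same holds for $F^+$ and the future cones.

Between the horizons, write $T=e^{-x}\sinh\tau$ and $r=e^{-x}\cosh\tau$, so that
$g=e^{-2x}(dx^2-d\tau^2+\cosh^2\tau\,d\omega^2)$. Split $\psi=r\phi$ into its even
and odd parts under the exchange of the two sides, and expand each in spherical
harmonics. A component of degree $l$ satisfies, for $x>0$,
\begin{equation}\label{mode}
\partial_\tau^2\psi+\frac{l(l+1)}{\cosh^2\tau}\psi+H\psi=0,\qquad
H=-\partial_x^2+M^2e^{-2x}.
\end{equation}
The condition at $x=0$ is $\psi'+a\psi=0$ in the even sector and $\psi=0$ in the
odd one, and it makes $H$ self-adjoint. From now on the formulas refer to one
component, and $\sum$ denotes the sum over all of them. Constants may depend on
$M$ and $\xi$ but not on $l$, unless $l$ is said to be fixed. If $\psi_0,\psi_1$
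are the values of $\psi,\partial_\tau\psi$ at $\tau=0$, Hardy's inequality in the
ball gives
\begin{equation}\label{energy}
E\asymp\sum\int_0^\infty e^{x}\Big(|\psi_1|^2+|\psi_0'|^2+(l+1)^2|\psi_0|^2\Big)dx .
\end{equation}
The weight $e^x$ is the origin of the threshold. In the null coordinates
\[
U=e^{\tau-x}=r+T,\qquad V=e^{\tau+x}=\frac1{r-T},
\]
the past datum $F(V)$ is the limit of $\psi$ as $U\to0$, and the future datum
$F^+(U)$ is its limit as $V\to\infty$.

\medskip

The radial equation $Hf=-\lambda^2f$ has the solution
\begin{equation}\label{jost}
f(\lambda,x)=\sum_{n=0}^\infty\frac{(M/2)^{2n}\,e^{-(\lambda+2n)x}}{n!\,(1+\lambda)_n}
=\Gamma(1+\lambda)\Big(\frac2M\Big)^{\lambda}I_\lambda(Me^{-x}),
\end{equation}
which is holomorphic for $\Rp\lambda>-1$ and equals $e^{-\lambda x}$ when $M=0$.
Define
\[
\begin{array}{lll}
D(\lambda)=-f'(\lambda,0)-af(\lambda,0),\quad&\epsilon=1,\quad&\text{in the even sector},\\[2pt]
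D(\lambda)=f(\lambda,0),&\epsilon=0,&\text{in the odd sector}.
\end{array}
\]
The series shows that $D(\lambda)=\lambda^\epsilon(1+O(1/\lambda))$ for large
$\lambda$. Let $u(\lambda,x)$ be the solution of the radial equation with
$(u,u')=(1,-a)$ at $x=0$ in the even sector, and $(u,u')=(0,1)$ in the odd one. It
is entire and even in $\lambda$. By taking Wronskians one finds
\begin{equation}\label{reg}
u(\lambda,x)=\frac{D(\lambda)f(-\lambda,x)-D(-\lambda)f(\lambda,x)}{2\lambda},
\qquad|\Rp\lambda|<1 .
\end{equation}

For $\Rp\lambda>0$ the resolvent $(H+\lambda^2)^{-1}$ has the kernel
$u(\lambda,x_<)f(\lambda,x_>)/D(\lambda)$. Since $H$ is self-adjoint, the zeros of
$D$ in this half plane are real and simple. There are none in the odd sector,
where $H\geq0$. In the even sector they are the solutions of $N(\lambda)=a$, where
\[
N(\lambda)=-\frac{f'(\lambda,0)}{f(\lambda,0)}
=\min_{w(0)=1}\int_0^\infty\Big(|w'|^2+(\lambda^2+M^2e^{-2x})|w|^2\Big)dx .
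\]
This function is strictly increasing in $\lambda$ and in $M$, and
$N(\lambda)\geq\lambda$. Hence there is at most one zero, which will be called
$\kappa$. From $f(\frac12,x)=e^{x/2}\sinh(Me^{-x})/M$ it follows that
$N(\frac12)-a=\Theta$. Therefore
\begin{equation}\label{kappa}
\kappa>\tfrac12\ \text{ if }\ \Theta<0,\qquad
\kappa=\tfrac12\ \text{ if }\ \Theta=0,
\end{equation}
while for $\Theta>0$ there is no zero with $\Rp\lambda\geq\frac12$.

An expansion in the functions $f$ will be needed. Let $\mathcal D$ be the space of
smooth functions with compact support in $[0,\infty)$ which are multiples of
$u(0,x)$ near $x=0$. It is invariant under $H$, and Cauchy data in $\mathcal D$
are dense for the norm \eqref{energy}. For $h\in\mathcal D$ the transform
$\tilde h(\lambda)=\int_0^\infty h\,u(\lambda,x)\,dx$ is entire and even. It
decreases rapidly in vertical strips, because $\widetilde{Hh}=-\lambda^2\tilde h$.
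Denote by $(c)$ the line $\Rp\lambda=c$, oriented upwards. If $c>0$ and
$D(c)\neq0$, then
\begin{equation}\label{expansion}
\frac1{\pi i}\int_{(c)}\frac{\lambda\,\tilde h(\lambda)f(\lambda,x)}{D(\lambda)}\,d\lambda
=h-P_ch .
\end{equation}
Here $P_c$ is the orthogonal projection of $L^2(dx)$ on $f(\kappa,\cdot)$ when
there is a zero $\kappa>c$, and $P_c=0$ otherwise.

To prove this, write
$\lambda(H+\lambda^2)^{-1}h=\lambda^{-1}h-\lambda^{-1}(H+\lambda^2)^{-1}Hh$. By
the spectral theorem the last term is $O(\lambda^{-2})$ in $\Rp\lambda\geq c$, so
its contour can be closed to the right. Thus the principal value of
$\int_{(c)}\lambda(H+\lambda^2)^{-1}h\,d\lambda$ is $\pi i(h-P_ch)$. On the other
hand, $v[h]=(H+\lambda^2)^{-1}h-\tilde hf/D$ is the solution of the ordinary
differential equation $(H+\lambda^2)v=h$ which vanishes for large $x$. It is
entire and even in $\lambda$. It is also $O(\lambda^{-2})$ in vertical strips,
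since it is bounded there and $\lambda^2v[h]=h-v[Hh]$. The integral of
$\lambda v[h]$ can then be moved to the imaginary axis, where its principal value
vanishes by parity. This gives \eqref{expansion}.

\medskip

The temporal equation $\partial_\tau^2p+l(l+1)p/\cosh^2\tau=\lambda^2p$ has a
P\"oschl--Teller potential, and it is solved by the classical recursion
\[
p_0(\lambda,\tau)=e^{\lambda\tau},\qquad
p_l=\frac{(\partial_\tau-l\tanh\tau)\,p_{l-1}}{\lambda+l}.
\]
The function $e^{-\lambda\tau}p_l$ is a polynomial in $\tanh\tau$, with
coefficients that are holomorphic for $\Rp\lambda>-1$ and bounded for large
$\lambda$. It tends to $1$ as $\tau\to-\infty$, and to
\[
t_l(\lambda)=\prod_{j=1}^l\frac{\lambda-j}{\lambda+j}
\]
as $\tau\to+\infty$. Let $A_l(\lambda)$ and $B_l(\lambda)$ be the values of $p_l$
and $\partial_\tau p_l$ at $\tau=0$. The constancy of the Wronskian gives
\begin{equation}\label{wronskian}
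B_l(\lambda)A_l(-\lambda)-A_l(\lambda)B_l(-\lambda)=2\lambda ,
\end{equation}
and the recursion gives $A_l=B_{l-1}/(\lambda+l)$ and $B_l=(\lambda-l)A_{l-1}$,
with $A_0=1$ and $B_0=\lambda$. On the line $\Rp\lambda=\frac12$ one has
$|\lambda-l|=|\lambda+l-1|$, and induction leads to the exact values
\begin{equation}\label{exact}
|A_l(\lambda)|=\frac{|\lambda|}{|\lambda+l|},\quad|B_l(\lambda)|=|\lambda|,\quad
|A_l(-\lambda)|=1,\quad|B_l(-\lambda)|=|\lambda+l| .
\end{equation}
These identities will make the estimates uniform in $l$. The first two hold as
upper bounds for $\Rp\lambda>\frac12$, where $|\lambda-l|\leq|\lambda+l-1|$ for
$l\geq1$. At a real point $\kappa$, passing from $B_{l-2}$ to $B_l$ multiplies the
modulus by $1-(2\kappa-1)/l+O(l^{-2})$. Since $A_l$ and $B_l$ never vanish
together, it follows that
\begin{equation}\label{growth}
(l+1)|A_l(\kappa)|+|B_l(\kappa)|\asymp(l+1)^{\frac12-\kappa}.
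\end{equation}

\medskip

The separated solutions can now be superposed. Call \emph{amplitude} a function
$G(\lambda)$ which is holomorphic for $|\Rp\lambda|<1$ and decreases rapidly in
closed substrips. For $0<c<1$ with $D(c)\neq0$, define
\begin{equation}\label{solution}
\psi_G=\frac1{2\pi i}\int_{(-c)}G(\lambda)p_l(\lambda,\tau)
\frac{f(-\lambda,x)}{D(-\lambda)}\,d\lambda
-\frac1{2\pi i}\int_{(c)}G(\lambda)p_l(\lambda,\tau)
\frac{f(\lambda,x)}{D(\lambda)}\,d\lambda .
\end{equation}
This is a smooth solution of \eqref{mode}. The boundary operator that defines $D$
turns both quotients into $1$, and the two integrals of $Gp_l$ then cancel by
Cauchy's theorem. Hence the condition at the wall holds. If the Cauchy data of
$\psi_G$ have finite energy, the finite propagation speed of \eqref{mode} shows
that $\psi_G$ coincides, between the horizons, with the global solution having
those data.

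As $U\to0$ with $V$ fixed, $p_l(\lambda,\tau)f(-\lambda,x)$ tends to $V^\lambda$
and the second integral is $O(U^c)$. As $V\to\infty$ with $U$ fixed,
$p_l(\lambda,\tau)f(\lambda,x)$ tends to $t_l(\lambda)U^\lambda$ and the first
integral is $O(V^{-c})$. By dominated convergence, the horizon data of $\psi_G$
are
\begin{equation}\label{traces}
F_G=\frac1{2\pi i}\int_{(-c)}\frac{G(\lambda)V^\lambda}{D(-\lambda)}\,d\lambda,
\qquad
F_G^+=-\frac1{2\pi i}\int_{(c)}\frac{t_l(\lambda)G(\lambda)U^\lambda}{D(\lambda)}\,d\lambda .
\end{equation}
The change $\lambda\to-\lambda$ in the first integral of \eqref{solution} shows
that the Cauchy data are $\psi_j=\frac1{2\pi i}\int_{(c)}k_jf\,d\lambda$, with
\begin{equation}\label{k}
\begin{split}
D(\lambda)k_0(\lambda)&=A_l(-\lambda)G(-\lambda)-A_l(\lambda)G(\lambda),\\
D(\lambda)k_1(\lambda)&=B_l(-\lambda)G(-\lambda)-B_l(\lambda)G(\lambda).
\end{split}
\end{equation}

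Conversely, to a solution $\psi$ with Cauchy data in $\mathcal D$ associate the
amplitude
\begin{equation}\label{amplitude}
G(\lambda)=B_l(-\lambda)\tilde\psi_0(\lambda)-A_l(-\lambda)\tilde\psi_1(\lambda).
\end{equation}
Then \eqref{wronskian} and \eqref{k} give $k_j=2\lambda\tilde\psi_j/D$. By
\eqref{expansion}, the Cauchy data of $\psi_G$ are $\psi_j-P_c\psi_j$. Therefore
\begin{equation}\label{decomposition}
\psi=\psi_G+b(\tau)f(\kappa,x),
\end{equation}
where $b$ solves the temporal equation with $\lambda=\kappa$. The last term is
present only if there is a zero $\kappa>c$. Its past datum is
$\alpha V^{-\kappa}$, and the Wronskian of $b$ with $p_l(\kappa,\cdot)$ gives
\begin{equation}\label{alpha}
\alpha=\lim_{\tau\to-\infty}e^{\kappa\tau}b(\tau)
=\frac{B_l(\kappa)\,b(0)-A_l(\kappa)\,\partial_\tau b(0)}{2\kappa}.
\end{equation}

\medskip

The next step is to extend these formulas to the whole energy space. Let
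$\hat F(\lambda)=\int_0^\infty F(V)V^{-\lambda-1}dV$ be the Mellin transform.
Since $|\lambda|^2+l(l+1)=|\lambda+l|^2$ on the line $(\frac12)$, Plancherel's
theorem turns \eqref{flux}, with the even and odd parts suitably normalized, into
\begin{equation}\label{plancherel}
\|F\|^2=\frac1{2\pi}\sum\int_{(1/2)}
\Big(|\lambda|^2|\hat F(\lambda)|^2+|\lambda+l|^2|\hat F(-\lambda)|^2\Big)|d\lambda| .
\end{equation}
Let $\mathcal G$ be the space of families $G=(\lambda+2)^\epsilon\hat K$ with
$K\in\mathcal F$, normed by $\|G\|=\|K\|$. Its elements are holomorphic for
$|\Rp\lambda|<\frac12$ and are determined by their values on any one line $(c)$
with $|c|\leq\frac12$. Finite families of amplitudes form a dense subspace.

The coefficients of the series \eqref{jost} are bounded by $M^{2n}/(2n)!$ for
$\Rp\lambda\geq-\frac12$. Plancherel's theorem, applied term by term, then gives
\begin{align}
\Big\|\int_0^\infty hf\,dx\Big\|_{L^2(c)}&\leq C\|e^{x/2}h\|_{L^2(dx)},
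&c&=\pm\tfrac12,\label{one}\\
\Big\|e^{x/2}\int_{(c)}kf\,d\lambda\Big\|_{L^2(dx)}&\leq C\|k\|_{L^2(c)},
&c&\geq\tfrac12.\label{two}
\end{align}
Both inequalities also hold with $f'/\lambda$ in place of $f$. From \eqref{reg}
and \eqref{one} one obtains, for $h\in\mathcal D$,
\[
\|\lambda^{1-\epsilon}\tilde h\|_{L^2(1/2)}\leq C\|e^{x/2}h\|,\qquad
\|\lambda^{2-\epsilon}\tilde h\|_{L^2(1/2)}\leq C\big(\|e^{x/2}h'\|+\|e^{x/2}h\|\big).
\]
The second bound uses the integration by parts
\[
\lambda^2\tilde h=-h(0)u'(\lambda,0)-\int_0^\infty\big(h'u'+M^2e^{-2x}hu\big)dx .
\]
Here the boundary term vanishes in the odd sector, and in the even one it becomes
square integrable on the line after division by $\lambda$. Now \eqref{exact} shows
that, for the amplitude \eqref{amplitude}, both $|\lambda||G(\lambda)|$ and
$|\lambda+l||G(-\lambda)|$ are at most
$|\lambda|(|\lambda+l||\tilde\psi_0|+|\tilde\psi_1|)$ on the line $(\frac12)$.
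Comparison with \eqref{energy} yields, for every $\Theta$,
\begin{equation}\label{direct}
\|G\|^2\leq C\,E[\psi].
\end{equation}

In the other direction, suppose that $\Theta\neq0$ and take $c=\frac12$. Then
$|D(\lambda)|\asymp|\lambda|^\epsilon$ on this line. By \eqref{exact} and
\eqref{k}, both $|\lambda+l||k_0|$ and $|k_1|$ are at most
$(|\lambda||G(\lambda)|+|\lambda+l||G(-\lambda)|)/|D(\lambda)|$. Thus \eqref{two}
gives
\begin{equation}\label{inverse}
E[\psi_G]\leq C\|G\|^2 .
\end{equation}
In the odd sector this holds for $\Theta=0$ as well. Finally, $P_{1/2}$ is bounded
for the norm \eqref{energy}, because $f(\kappa,x)$ decays as $e^{-\kappa x}$ with
$\kappa>\frac12$. By density, when $\Theta\neq0$, every $G\in\mathcal G$ defines a
solution $\psi_G$ of finite energy with the data \eqref{traces}, and every
solution of finite energy has the form \eqref{decomposition} with $c=\frac12$.

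\medskip

Existence now follows by choosing $G(\lambda)=D(-\lambda)\hat F(\lambda)$. If $F$
is smooth with compact support, this is an amplitude, and $F_G=F$ by Mellin
inversion. Take any $c\in[\frac12,1)$ with $D(c)\neq0$. The first integrand of
\eqref{solution} has no poles in the strip, so its line can be moved to
$(-\frac12)$. Both terms then have finite energy by \eqref{exact} and \eqref{two},
and the sum over components converges because $\hat F$ decreases rapidly in $l$
and in $\Ip\lambda$. In addition $\|G\|\leq C\|F\|$, so for $\Theta\neq0$ the bound
\eqref{inverse} extends the construction to all of $\mathcal F$. The first
conclusion is therefore the following. \emph{For all $M$ and $\xi$, every smooth
compactly supported datum is attained by a solution of finite energy. If
$\Theta\neq0$, every $F\in\mathcal F$ is attained by a solution with
$E\leq C\|F\|^2$, whose future datum is given on the line $\Rp\lambda=\frac12$ by}
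\begin{equation}\label{scattering}
\hat F^+(\lambda)=-\frac{D(-\lambda)}{D(\lambda)}
\prod_{j=1}^l\frac{\lambda-j}{\lambda+j}\;\hat F(\lambda).
\end{equation}
The transform of $F^+$ is taken in the variable $U$. As a check, for $M=0$,
$\xi=\frac16$ and $l=0$ the multiplier is $+1$ in the even sector and $-1$ in the
odd one. A conformal wave thus passes through the wall without reflection.

\medskip

Consider next uniqueness, still for $\Theta\neq0$. By \eqref{decomposition}, the
past datum of any solution of finite energy is
\begin{equation}\label{range}
F=\frac1{2\pi i}\int_{(-1/2)}\frac{G(\lambda)V^\lambda}{D(-\lambda)}\,d\lambda
+\alpha V^{-\kappa}.
\end{equation}
According to \eqref{kappa}, the second term occurs only for $\Theta<0$, in the
even sector. The first term is in $L^2(dV)$, and $V^{-\kappa}$ is not. Hence $F=0$
forces $\alpha=0$ and $G=0$. For $\Theta>0$ this means that $\psi=0$. For
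$\Theta<0$ it means, by \eqref{alpha}, that
\begin{equation}\label{kernel}
\psi=\gamma\,p_l(\kappa,\tau)f(\kappa,x),
\end{equation}
with one constant $\gamma$ for each even component.

The energy of $b(\tau)f(\kappa,x)$ is comparable to
$(l+1)^2|b(0)|^2+|\partial_\tau b(0)|^2$. By \eqref{growth}, the energy of
\eqref{kernel} is comparable to $(l+1)^{1-2\kappa}|\gamma|^2$, and the norm of the
functional \eqref{alpha} is comparable to $(l+1)^{-\frac12-\kappa}$. Regarding
$\alpha$ and $\gamma$ as the harmonic coefficients of functions on the sphere, one
arrives at the second conclusion. \emph{For $\Theta>0$ the past datum determines
the solution, and \eqref{scattering} is the scattering operator. For $\Theta<0$
the solutions of finite energy with zero past datum are exactly the sums of the
modes \eqref{kernel} with $\gamma\in H^{\frac12-\kappa}(S^2)$. In both cases the
data that occur are exactly those of the form \eqref{range}, with arbitrary
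$G\in\mathcal G$ and, if $\Theta<0$, arbitrary
$\alpha\in H^{\frac12+\kappa}(S^2)$.}

\medskip

The threshold $\Theta=0$, where $\kappa=\frac12$, requires a separate argument in
the even sector. Fix $l$ and use \eqref{decomposition} with $c=\frac14$. The norm
of $\mathcal G$ controls the $L^2$ norm of $G$ on the lines $(\pm\frac14)$, where
$A_l=O(1)$ and $B_l=O(\lambda)$. Hence the Cauchy data of $\psi_G$ in $L^2(dx)$,
and $V^{1/4}F_G$ in $L^2(dV/V)$, depend continuously on $G$. By \eqref{direct},
the identities
\[
\psi_j=\frac1{2\pi i}\int_{(1/4)}k_jf\,d\lambda+P_{1/4}\psi_j,\qquad
F=F_G+\alpha V^{-1/2}
\]
extend to all solutions of finite energy. Since $V^{-1/4}$ is not in $L^2(dV/V)$,
the condition $F=0$ again gives $G=0$. Both Cauchy data are then multiples of
$f(\frac12,x)$. This function makes the integral \eqref{energy} diverge, so both
multiples are zero and uniqueness holds.

Suppose now that every $F\in\mathcal F$ were attained. Uniqueness and the closed
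graph theorem would give $E\leq C\|F\|^2$, and therefore
$\|F^+\|_{L^2(1<U<2)}\leq C\|F\|$. Take $F$ even, smooth and compactly supported,
with $l=0$. Its solution is \eqref{solution} with $G=D(-\lambda)\hat F$ and
$c=\frac34$. Moving the line in \eqref{traces} across the simple zero of $D$ gives
\[
F^+=-\frac1{2\pi i}\int_{(1/4)}\frac{G(\lambda)U^\lambda}{D(\lambda)}\,d\lambda
-\frac{D(-\frac12)}{\partial_\lambda D(\frac12)}\,\hat F(\tfrac12)\,U^{1/2}.
\]
The integral is bounded by $C\|F\|$ in $L^2(1<U<2)$. Also $D(-\frac12)\neq0$,
since otherwise \eqref{reg} would make $u(\frac12,x)$ vanish identically. It would
follow that $|\hat F(\frac12)|\leq C\|F\|$. But let $h\geq0$ be a nonzero smooth
function with compact support in $(-2,-1)$, and put $F_n=V^{1/2}h(n^{-1}\log V)$.
Then $\hat F_n(\frac12)=n\int h$, while $\|F_n\|=O(\sqrt n)$. This contradiction
gives the third conclusion and completes the proof of the main result. \emph{For
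$\Theta=0$ the past datum determines the solution, but some elements of
$\mathcal F$ are not the datum of any solution of finite energy.}

\medskip

The data \eqref{range} need not lie in $\mathcal F$, because a zero $\nu$ of $D$
with $\Rp\nu\geq-\frac12$ allows a tail $r^\nu$. For heavy fields there are no such
zeros. Indeed, if $\beta=\Rp\nu\geq-\frac12$, the recurrence relations of the
Bessel functions give, for $z>0$,
\[
\frac{d}{dz}\Big[z^{-2\beta}\big(|I_\nu(z)|^2-|I_{\nu+1}(z)|^2\big)\Big]
=(4\beta+2)z^{-2\beta-1}|I_{\nu+1}(z)|^2\geq0 .
\]
The bracket has a positive limit at $z=0$, so $|I_\nu|>|I_{\nu+1}|$. This excludes
zeros in the odd sector. It also shows that the numbers
$q_n=MI_{\nu+n+1}(M)/I_{\nu+n}(M)$ satisfy $0<|q_n|<M$. They obey
$q_{n+1}=M^2/q_n-2(\nu+n+1)$, whose real part is
\begin{equation}\label{real}
\Rp q_{n+1}=\frac{M^2}{|q_n|^2}\Rp q_n-2(\beta+n+1).
\end{equation}
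All the $\Rp q_n$ are positive, since otherwise they would tend to $-\infty$.

A zero in the even sector means that $q_0=a-\nu$, and so $\beta<a$ and
$|\Ip\nu|<M$. Suppose that such zeros exist along a sequence $M\to\infty$. On a
subsequence $\nu/M\to i\cos\theta$ for some real $\theta$. By induction
$q_n/M\to-is_n$, with $0<|s_n|\leq1$, $s_0=\cos\theta$ and
$s_{n+1}=2\cos\theta-1/s_n$. It follows that $s_0\cdots s_{n-1}=\cos n\theta$. As
$\limsup|\cos n\theta|=1$, every $|s_n|$ equals $1$. Then \eqref{real} gives
$\Rp q_n\leq a+\frac12-n^2+o(1)$ for each fixed $n$, which contradicts positivity
when $n$ is large.

For large $M$, therefore, $|D(-\lambda)|\asymp|\lambda+2|^\epsilon$ on a strip
slightly wider than $|\Rp\lambda|\leq\frac12$, and $G\mapsto F_G$ is an
isomorphism of $\mathcal G$ onto $\mathcal F$. In other words, \emph{for each
$\xi$ and all sufficiently large $M$, the past and the future data are both
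isomorphisms of the energy space onto $\mathcal F$, and the scattering operator is
an automorphism of $\mathcal F$.} Here the two horizons are identified by time
reflection.

\medskip

It is now possible to decide which fields do not cross the horizons. Such a field
has $F=F^+=0$. It must then be a sum of the modes \eqref{kernel}, whose future data
are $\gamma\,t_l(\kappa)U^\kappa$, and $t_l(\kappa)$ vanishes only for
$\kappa\in\{1,\dots,l\}$. Hence \emph{nonzero fields of finite energy confined
between the horizons exist if and only if $\kappa$ is a positive integer, and they
are the sums of the modes \eqref{kernel} with $l\geq\kappa$.}

For minimal coupling, which is the case of \cite{tovar}, the threshold is the root
of $M\coth M=\frac32$, that is $M\simeq1.29$ or $m\simeq0.64\,\mu$. Moreover
$N(1)\geq1$, with equality only for $M=0$. Thus every nonzero massive field of
finite energy crosses a horizon. For the massless field $\kappa=1$, and the first
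modes \eqref{kernel} are, in the region $r>|T|$ of both sides,
\[
\phi=1+\frac Tr,\qquad\qquad\phi=\Big(1-\frac{T^2}{r^2}\Big)\frac Zr .
\]
The first equals $0$ inside the past cones and $2$ inside the future ones. The
second vanishes inside all four cones.

One may ask how these results fit with the behavior found in \cite{tovar}. By
\eqref{flat}, the limit $t\to-\infty$, $x\to\infty$ with $y$, $z$ and $t+x$ fixed
is the point $T-X=-e^{-t-x}$ on the generator $T+X=Y=Z=0$ of the past horizon.
Different curves $x(t)$ end at different points, so even a smooth field has a limit
that depends on the curve. Nor does the unboundedness of single modes restrict the
data: the powers $V^\lambda$ in \eqref{traces} are unbounded, and their
superpositions include every smooth function of compact support. The mass term of
\cite{tovar} has the sign opposite to that in \eqref{kg}, which amounts to $M^2<0$.
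The existence proof for smooth compactly supported data applies to that sign too,
since it only needs the zeros of $D$ in $\Rp\lambda>0$ to be real and isolated.
Conditions at the horizon are therefore meaningful for test fields of any mass, and
for $\Theta<0$ they must be supplemented by the function $\gamma$. The back reaction
on the geometry, which can make the horizon singular \cite{wang}, is not addressed
here.

\section*{Acknowledgments}
The question answered here was raised in \cite{lanosa,tovar}.

\end{document}
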